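# Nonlinear Bismut–Elworthy formulas in Banach spaces: measurable data, arbitrary growth, and no structure condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addona, Bandini and Masiero proved a nonlinear Bismut–Elworthy formula for dissipative equations in a Banach space $E$ with noise $(-A)^{-\alpha}dW$. Their terminal datum is continuous, and their Hamiltonian is Lipschitz in the state and quadratic in the gradient along the noise. We first remove all regularity in the state from both data. For self-adjoint $A$, we then treat Hamiltonians of arbitrary growth in the full gradient and prove the optimal gradient estimate. Finally we settle a problem they left open: the quadratic HJB equation without structure condition is well posed for all $\phi\in C_b(E)$ if and only if $D((-A)^{1/2})$ embeds compactly in $E$.

## 1. Introduction

### 1.1 Setting

Let $E$ be a separable Banach space, continuously and densely embedded in an infinite-dimensional Hilbert space $(H,|\cdot|)$. Let $W$ be a cylindrical Wiener process on $H$ with its augmented filtration. Fix
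$$0\le\alpha<\tfrac12,\qquad \sigma=(-A)^{-\alpha},\qquad \nu=\tfrac12+\alpha,$$
and consider
$$dX_s=(AX_s+F(X_s))\,ds+\sigma\,dW_s,\qquad X_t=x\in E. \tag{1}$$
Our standing assumptions are implied by Hypothesis 2.1 of [ABM].

* **(F1)** $A$ generates an exponentially stable analytic contraction semigroup on $H$. Its restriction to $E$ is a strongly continuous or analytic contraction semigroup. The stochastic convolution $w^t_s=\int_t^se^{(s-r)A}\sigma\,dW_r$ is well defined and has $E$-continuous paths.
* **(F2)** $F:E\to E$ is Fréchet differentiable and dissipative for both norms, and $|F(x)|_E$ and $\|F'(x)\|_{L(E)}$ grow polynomially. Each $F'(x)$ extends to $H$, the map $x\mapsto F'(x)h$ is continuous from $E$ to $H$ for every $h\in H$, and for some $m\ge0$
$$\|F'(x)\|_{L(H)}\le c\langle x\rangle,\qquad \langle x\rangle:=(1+|x|_E)^m .$$

The basic example is the Dirichlet Laplacian on $O=(0,1)^d$, $d\le3$, with $H=L^2(O)$, $E=C_0(O)$, $F(x)=-x^3$ and $\alpha>(d-2)/4$.

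Let $P_\tau$ be the transition semigroup of (1) and $\mathcal L$ its formal generator. Let $J_{r,s}\in L(H)$ be the evolution operator of $\dot y=(A+F'(X_s))y$, and put
$$U^h_s=\frac1{s-t}\int_t^s\langle\sigma^{-1}J_{t,r}h,dW_r\rangle,\qquad h\in H .$$
We write $\nabla g(x)\in H$ for a vector representing the Gâteaux derivative of $g:E\to\mathbb R$. We study
$$\partial_tv+\mathcal Lv+\mathcal H(t,x,v,\nabla v)=0. \tag{2}$$

A bounded function $v$ is a **solution on $[0,T)$** if $v$ and $\nabla v$ are continuous on $[0,T)\times E$ and the following holds for every $S<T$: the function $f=\mathcal H(\cdot,\cdot,v,\nabla v)$ has polynomial growth on $[0,S]\times E$, and
$$v(t)=P_{S-t}v(S)+\int_t^SP_{r-t}f(r)\,dr,\qquad t<S. \tag{3}$$
A solution is **regular** if $\nabla v$ is bounded on $[0,S]\times E$ for every $S<T$. It is a **mild solution with datum $\phi$** if $\int_t^TP_{r-t}|f(r)|(x)\,dr<\infty$ for all $(t,x)$ and (3) also holds for $S=T$, with $v(T)=\phi$.

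The nonlinear Bismut–Elworthy formula states that, for $t\le s<T$, $x\in E$ and $h\in H$,
$$\mathbb E\langle\nabla v(s,X_s),J_{t,s}h\rangle=\mathbb E[\phi(X_T)U_T^h]+\int_s^T\mathbb E[f(r,X_r)U_r^h]\,dr. \tag{BE}$$
The left side is $\mathbb E[\nabla_xY_s\,h]$ for $Y_s=v(s,X_s)$.

### 1.2 Previous results

The *structure condition* means that $\mathcal H(t,x,y,p)=\psi(t,x,y,\sigma^*p)$. Equation (2) then corresponds to the BSDE
$$Y_s=\phi(X_T)+\int_s^T\psi(r,X_r,Y_r,Z_r)\,dr-\int_s^T\langle Z_r,dW_r\rangle. \tag{4}$$
In Hilbert spaces, (BE) is due to Fuhrman and Tessitore [FT] for Lipschitz $\psi$ and to Masiero [M2] for quadratic $\psi$. The strongest result I know in the present setting is [ABM, Theorems 5.1 and 5.4]. It assumes
$$|\psi(t,x,0,0)|\le K,\quad |\psi(t,x,y,z)-\psi(t,x,y',z')|\le K|y-y'|+K(1+|z|+|z'|)|z-z'|, \tag{Q}$$
and also that $\phi\in C_b(E)$ and that $\psi$ is Lipschitz in $x$, uniformly in $(t,y,z)$. The last condition excludes $\psi=b(x)|z|^2$ for every nonconstant $b$.

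In infinite dimensions, superquadratic $\psi$ is treated in [M1, MR], and locally Lipschitz functions of the full gradient in [Go, Ce]. These results need a Lipschitz or locally Lipschitz datum. For a quadratic Hamiltonian in the full gradient and a continuous datum, well-posedness is stated as an open problem in [ABM, §6.3]. Smoothing results with superquadratic terms are known in finite dimensions under nondegeneracy assumptions [DHB, PoP].

### 1.3 New results

**Theorem 1 (measurable data).** *Let $\phi$ be bounded and Borel, and let $\psi$ be Borel and satisfy (Q). Then (2), with $\mathcal H=\psi(t,x,y,\sigma^*p)$, has a unique mild solution $v$ with datum $\phi$. The solution of (4) with bounded $Y$ is $Y_s=v(s,X_s)$, $Z_s=\sigma^*\nabla v(s,X_s)$. Formula (BE) holds with an absolutely convergent integral, and*
$$|\sigma^*\nabla v(t,x)|\le C\big((T-t)^{-1/2}+\langle x\rangle\big),\qquad |\nabla v(t,x)|\le C\big((T-t)^{-\nu}+\langle x\rangle^{2\nu}\big). \tag{5}$$
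*The constant depends on $(\phi,\psi)$ only through $K$ and $\|\phi\|_\infty$.*

This contains the main theorem of [ABM], Theorem 5.1. The gradient bound in their Theorem 5.4 is stated without a term in $x$. I do not claim that form in the generality of Theorem 1. It does hold if $m=0$, or if the hypotheses of Theorem 2 are also satisfied (see the end of §4).

Theorem 1 also covers generators with no continuity at all. Let $\psi$ be Borel with $|\psi|\le K(1+|y|+|z|^2)$. Suppose that $(u(s,X_s),\zeta(s,X_s))$ solves (4) for all $(t,x)$, with $u,\zeta$ Borel and $u$ bounded. Then $u$ satisfies (5) and (BE), with $f=\psi(\cdot,\cdot,u,\zeta)$. To see this, apply the theorem to the generator
$$(t,x,z)\mapsto\psi\big(t,x,u(t,x),\zeta(t,x)\big)\,\frac{1+|z|^2}{1+|\zeta(t,x)|^2}.$$

In the next two theorems $A$ is self-adjoint. Put $V=D((-A)^{1/2})$ and $|h|_V=|(-A)^{1/2}h|$. We consider Borel Hamiltonians with the following properties.

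* **(H1)** $|\mathcal H(t,x,0,0)|\le K$, and $\mathcal H$ is $K$-Lipschitz in $y$. It is Lipschitz in $p$ on bounded subsets of $H$, uniformly in $(t,x,y)$.
* **(H2)** Whenever $x-x'\in V$,
$$|\mathcal H(t,x,y,p)-\mathcal H(t,x',y,p)|\le K(1+|p|^{1/\nu})(1+|p|\,|x-x'|)+K|x-x'|_V .$$

There is no structure, convexity or growth condition in $p$. For example, $\mathcal H=e^{|p|^2}\sin|p|+b(t,x)(1+|p|^{1/\nu})$ is allowed for every bounded Borel $b$.

**Theorem 2 (arbitrary growth in the full gradient).** *Assume $A=A^*$, (H1) and (H2).*

1. *Every regular solution on $[0,T)$ satisfies*
$$|\nabla v(t,x)|\le C(T-t)^{-1/2-\alpha},\qquad C=C(\alpha,K,T,\|v\|_\infty). \tag{6}$$
2. *Let $\phi:E\to\mathbb R$ be bounded and continuous for the norm of $H$. There is a regular solution, bounded in terms of $K,T,\|\phi\|_\infty$, such that $v(s,x')\to\phi(x)$ as $s\to T$ and $|x'-x|\to0$. It satisfies (BE), the integral being improper at $T$.*
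3. *If $\phi$ is moreover uniformly continuous for the norm of $H$, then $\|v(t)-P_{T-t}\phi\|_\infty\to0$ as $t\to T$, and $v$ is the only regular solution with this property.*

The constant in (6) does not depend on $A$, on $F$, or on the local Lipschitz constants of $\mathcal H$ in $p$. The rate is optimal already for $F=0$, $\mathcal H=0$: take $\phi(x)=\sin(\lambda^\nu\langle x,e\rangle)$ and $T-t=1/\lambda$, where $Ae=-\lambda e$ and $|e|=1$.

For the control problem, let $\ell:[0,T]\times E\times H\to\mathbb R$ be Borel and continuous in its last variable, with
$$K^{-1}|a|^2-K\le\ell(t,x,a)\le K(1+|a|^2),\qquad |\ell(t,x,a)-\ell(t,x',a)|\le K|x-x'|_E .$$
These conditions cover the costs in [ABM, §6.3]. Let $X^a$ denote the solution of (1) with the additional drift $a_s$.

**Theorem 3 (the open problem of [ABM]).** *Assume that $A=A^*$ and that the semigroup is strongly continuous on $E$. Let $\mathcal H(t,x,p)=\inf_{a\in H}\{\ell(t,x,a)+\langle p,a\rangle\}$.*

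1. *Suppose that $V$ embeds compactly in $E$. For every $\phi\in C_b(E)$, exactly one regular solution extends continuously to $[0,T]\times E$ with $v(T)=\phi$. It is a mild solution, and it satisfies (6) and (BE) with an absolutely convergent integral. It equals the value function*
$$v^*(t,x)=\inf_a\mathbb E\Big[\int_t^T\ell(r,X^a_r,a_r)\,dr+\phi(X^a_T)\Big],$$
*where $a$ ranges over progressive processes with $\mathbb E\int_t^T|a|^2<\infty$.*
2. *If $V$ does not embed compactly in $E$, there is a bounded Lipschitz function $\phi$ on $E$ for which no regular solution extends continuously with $v(T)=\phi$.*

Part 1 applies under the condition $D((-A)^\beta)\subset E$, $\beta<\frac12$, used in [ABM, §6.3]. In the basic example, the problem is well posed on all of $C_b(E)$ exactly when $d=1$. Part 2 also shows that $H$-continuity cannot in general be replaced by $E$-continuity in Theorem 2.

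**Methods.** Theorem 1 uses a probabilistic, dimension-free version of the hole-filling method of Widman and Struwe, which Xing and Žitković [XZ] applied to finite-dimensional BSDEs. Theorem 2 uses the doubling method of Ishii and Lions [IL], the analytic counterpart of reflection coupling [LR, PoP]. Reflection couplings for SPDEs were used for the linear Kolmogorov equation in [DDT, Wa]. In our argument, the dissipation of $A$ compensates for the degeneracy of $\sigma$, while the part of $\mathcal H$ that depends only on $(t,p)$ cancels.

## 2. The linear equation

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. For $k\in C([t,T];E)$ with $k_t=0$, consider
$$X_s=e^{(s-t)A}x+\int_t^se^{(s-r)A}F(X_r)\,dr+k_s. \tag{7}$$
By the standard theory of dissipative equations ([DZ, §7.2], [ABM, Proposition 2.5]), it has a unique bounded solution, and
$$|X_s-k_s|_E\le|x|_E+\int_t^s|F(k_r)|_E\,dr .$$
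The solution is continuous in $H$. It is continuous in $E$ for $s>t$, and also at $s=t$ in the strongly continuous case. By Gronwall's lemma it depends locally Lipschitz continuously on $(x,k)$, in the supremum norm of $E$. For $k=w^t$, Fernique's theorem gives $\|\sup_s|X_s|_E\|_q\le C_q(1+|x|_E)$.

Put $I^a_s=\int_t^se^{(s-r)A}a_r\,dr$. When $I^a\in C([t,T];E)$, the process $X^a$ is the solution of (7) with $k=w^t+I^a$. For deterministic $\xi$ we have $I^{\sigma\xi}=\mathbb E[w^t\int_t^T\langle\xi,dW\rangle]$, so
$$\|I^{\sigma\xi}\|_{C([t,T];E)}\le C\|\xi\|_{L^2(t,T;H)}. \tag{8}$$

Replace $(x,k)$ by $(x+\varepsilon h,k+\varepsilon I^a)$, with $h\in E$. The difference quotient of $X$ solves a linear equation with coefficient $\int_0^1F'(X+\theta(X^\varepsilon-X))\,d\theta$. This coefficient is dissipative in $H$, pathwise bounded, and strongly convergent to $F'(X)$. Hence the quotient is bounded in $H$ by $|h|+\int_t^T|a|$, and it converges in $H$ to
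$$J_{t,s}h+\int_t^sJ_{r,s}a_r\,dr. \tag{9}$$

Dissipativity also gives $\|J_{r,s}\|\le1$. Let $\Theta=\sup_s\|F'(X_s)\|_{L(H)}$, so that $\|\Theta\|_q\le C_q\langle x\rangle$. The mild equation for $J$ and the bound $\|\sigma^{-1}e^{\tau A}\|\le C\tau^{-\alpha}$ give
$$(s-r)^\alpha\|\sigma^{-1}J_{r,s}\|+\|\sigma^{-1}J_{r,s}\sigma\|\le C\big(1+(s-r)^{1/2}\Theta\big). \tag{10}$$
By the Itô isometry,
$$(s-t)^\nu\|U_s^h\|_2+(s-t)^{1/2}\|U_s^{\sigma h}\|_2\le C\big(1+(s-t)^{1/2}\langle x\rangle\big)|h|. \tag{11}$$

Let $\mathcal C^1$ be the class of functions on $E$ whose gradient $\nabla g:E\to H$ is continuous and has polynomial growth. The next lemma gives the classical Bismut and Clark–Ocone formulas in the form we need.

**Lemma 4.** *Let $g$ be Borel with polynomial growth, and let $t<s$.*

(a) *$P_{s-t}g\in\mathcal C^1$ and $\langle\nabla P_{s-t}g(x),h\rangle=\mathbb E[g(X_s)U_s^h]$. Both $P_\tau g(x)$ and $\nabla P_\tau g(x)$ are continuous on $(0,T]\times E$.*

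(b) *If $g\in\mathcal C^1$, then $\nabla P_{s-t}g(x)=\mathbb E[J_{t,s}^*\nabla g(X_s)]$.*

(c) *$g(X_s)=P_{s-t}g(x)+\int_t^s\langle\sigma^*\nabla P_{s-r}g(X_r),dW_r\rangle$.*

*Proof.* Part (b) follows from (9) and the moment bounds.

Let $g$ first be a $C_b^\infty$ function of finitely many coordinates of $H$. For bounded progressive $\xi$, shift $W$ by $\varepsilon\int\xi$, apply Girsanov's theorem, and differentiate at $\varepsilon=0$ using (8) and (9). This gives
$$\mathbb E\Big[g(X_s)\int_t^s\langle\xi_r,dW_r\rangle\Big]=\mathbb E\int_t^s\langle\nabla g(X_s),J_{r,s}\sigma\xi_r\rangle\,dr .$$
The identity extends to square-integrable $\xi$. The choice $\xi_r=\sigma^{-1}J_{t,r}h/(s-t)$ gives the formula in (a). Martingale representation, the Markov property and (b) give (c).

Such functions $g$ generate the Borel sets of $E$. By the monotone class theorem and truncation,
$$P_{s-t}g(x+h)-P_{s-t}g(x)=\int_0^1\mathbb E_{x+\theta h}[g(X_s)U_s^h]\,d\theta,\qquad h\in E, \tag{12}$$
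for all $g$ in the statement. Here the subscript indicates the starting point. In particular, the law of $X_s$ is continuous in $x$ in total variation.

Let $x_n\to x$ in $E$, and use a superscript $n$ for the corresponding processes. Lusin's theorem, continuity in total variation and the moment bounds give $g(X^n_s)\to g(X_s)$ in $L^2$. Next,
$$J^n_{t,s}-J_{t,s}=\int_t^se^{(s-r)A}\big[F'(X^n_r)(J^n_{t,r}-J_{t,r})+(F'(X_r^n)-F'(X_r))J_{t,r}\big]dr .$$
For $\tau>0$ the operator $e^{\tau A}\sigma$ is Hilbert–Schmidt, so $e^{2\tau A}=(\sigma^{-1}e^{\tau A})(e^{\tau A}\sigma)$ is compact. By its mild equation, $J_{t,r}$ is compact for $r>t$. The last term in the bracket therefore tends to zero in operator norm, and by Gronwall's lemma so does the whole bracket.

Applying $\sigma^{-1}$ and using the moment bounds, we get $U_s^{n,h}\to U_s^h$ in $L^2$, uniformly for $|h|\le1$. Thus (12) proves the first sentence of (a). For continuous $g$, the same argument and continuity in $s$ give joint continuity. The general case follows from $P_\tau g=P_{\tau-\varepsilon}P_\varepsilon g$.

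Finally, (c) is preserved under pointwise convergence of $g$ with a common polynomial bound. Indeed, the integrands are Cauchy in $L^2$ by the isometry and converge pointwise by (a). So (c) holds for all $g$. ∎

**Lemma 5.** *Let $S\le T$, let $g$ and $f$ be Borel with polynomial growth, and set*
$$v(t)=P_{S-t}g+\int_t^SP_{r-t}f(r)\,dr. \tag{13}$$
*Then $v$ and $\nabla v$ are continuous on $[0,S)\times E$, and $v(t)\in\mathcal C^1$. For $t\le s<S$,*
$$\mathbb E\langle\nabla v(s,X_s),J_{t,s}h\rangle=\mathbb E[g(X_S)U_S^h]+\int_s^S\mathbb E[f(r,X_r)U^h_r]\,dr. \tag{14}$$
*The processes $Y_s=v(s,X_s)$ and $Z_s=\sigma^*\nabla v(s,X_s)$ satisfy $dY_s=-f(s,X_s)ds+\langle Z_s,dW_s\rangle$ and $Y_S=g(X_S)$.*

*Proof.* The regularity follows from Lemma 4(a), (11) and Vitali's theorem, since $\nu<1$. For (14), differentiate
$$P_{s-t}v(s)=P_{S-t}g+\int_s^SP_{r-t}f(r)\,dr,$$
using Lemma 4(b) on the left and 4(a) on the right. Lemma 4(c) and the stochastic Fubini theorem give
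$$g(X_S)+\int_t^Sf(r,X_r)\,dr=v(t,x)+\int_t^S\langle Z_r,dW_r\rangle .$$
Conditioning on $\mathcal F_s$ gives the last assertion. ∎

**Corollary 6.** *Let $v$ be a solution on $[0,T)$ such that $v(S,X_S)\to\phi(X_T)$ in probability as $S\to T$. Then (BE) holds, with an improper integral at $T$. The integral converges absolutely if $\int_t^T|f(r,X_r)|dr\in L^2(\Omega)$.*

*Proof.* Take $g=v(S)$ in (14) and let $S\to T$. For the last claim, Doob's inequality gives $\sup_{r\ge(t+T)/2}|U^h_r|\in L^2$. ∎

## 3. Proof of Theorem 1

**Lemma 7.** *Suppose that $dY=-\Psi\,ds+\langle Z,dW\rangle$ on $[t,T)$, with $|Y|\le M$ and $|\Psi|\le K(1+|Z|^2)$. Then the BMO norm of $\int\langle Z,dW\rangle$ and each moment of $\int_t^T|Z|^2$ are bounded in terms of $K,M,T$. Moreover,*
$$\mathbb E\int_t^s|Z_r|^2dr\le C\operatorname{Var}(Y_s)+C(s-t). \tag{15}$$

*Proof.* The $C^2$ function $\Gamma(y)=(e^{2K|y|}-1-2K|y|)/(2K^2)$ satisfies $\frac12\Gamma''-K|\Gamma'|=1$. Also $0\le\Gamma(y)\le Cy^2$ for $|y|\le2M$. For $|c|\le M$, the drift of $\Gamma(Y-c)$ is therefore at least $|Z|^2-C$. After localization, $c=\mathbb EY_s$ gives (15). Taking $c=0$ and conditioning at a stopping time gives the BMO bound. The energy inequalities [Ka] give the moments. ∎

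The next estimate is the main step. Put
$$\kappa(t,x)=\min\{T-t,\langle x\rangle^{-2}\}\le1 .$$

**Proposition 8.** *Let $v$ be given by (13), with $S=T$ and with $g,f$ bounded. Put $z=\sigma^*\nabla v$. If $|v|\le M$ and $|f|\le K(1+|z|^2)$, then*
$$|z|\le C\kappa^{-1/2},\qquad|\nabla v|\le C\kappa^{-\nu},$$
*where $C$ depends on $(g,f)$ only through $K$ and $M$.*

*Proof.* By (11) and (14), $N:=\sup\kappa^{1/2}|z|$ is finite. Fix $(t,x)$, write $\kappa=\kappa(t,x)$, and let $Y,Z$ be as in Lemma 5. Set $\mathcal E(\delta)=\mathbb E\int_t^{t+\delta}|Z_r|^2dr$.

*Step 1: a Poincaré inequality.* For $t<s<T$, apply Lemma 4(c) and 4(b) to $v(s)\in\mathcal C^1$. Jensen's inequality gives
$$\operatorname{Var}(Y_s)\le\mathbb E\int_t^s|\sigma^*J_{r,s}^*\nabla v(s,X_s)|^2dr .$$
The vector in the integrand equals $(\sigma^{-1}J_{r,s}\sigma)^*Z_s$. By (10),
$$\operatorname{Var}(Y_s)\le C(s-t)\,\mathbb E\big[|Z_s|^2(1+(s-t)\Theta^2)\big]. \tag{16}$$

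*Step 2: hole filling.* Let $2\delta\le\kappa$. For $s\in(t+\delta,t+2\delta)$, (15) and (16) give
$$\mathcal E(\delta)\le C\delta\,\mathbb E[|Z_s|^2(1+\delta\Theta^2)]+C\delta .$$
Average over $s$. By Lemma 7, $\mathbb E[\Theta^2\int_t^T|Z|^2]\le C\langle x\rangle^2\le C/\kappa$. Hence
$$\mathcal E(\delta)\le C\big(\mathcal E(2\delta)-\mathcal E(\delta)\big)+C\delta/\kappa .$$
Thus $\mathcal E(\delta)\le\theta\,\mathcal E(2\delta)+\delta/\kappa$, with $\theta=C/(C+1)<1$. Since $\mathcal E(\kappa)\le C$, iteration gives $\mathcal E(\delta)\le C(\delta/\kappa)^\gamma$ for $\delta\le\kappa$, with some $\gamma\in(0,1)$. These constants do not depend on $N$.

The equation for $Y$ gives $\|Y_{t+\delta}-Y_t\|_1\le K\delta+K\mathcal E(\delta)+\mathcal E(\delta)^{1/2}$. As $Y$ is bounded,
$$\|Y_{t+\delta}-Y_t\|_2\le C(\delta/\kappa)^{\gamma/4}. \tag{17}$$

*Step 3: closing the estimate.* Let $\delta=\varepsilon^2\kappa$ with $0<\varepsilon\le\frac12$. For $t<r\le t+\delta$ we have $T-r\ge\frac34\kappa$, so the moment bounds give $\|\kappa(r,X_r)^{-1}\|_2\le C/\kappa$. Therefore
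$$\|f(r,X_r)\|_2\le C(1+N^2)/\kappa,\qquad\|U_r^{\sigma h}\|_2\le C(r-t)^{-1/2}|h| .$$
Since $\mathbb EU^{h}_{t+\delta}=0$, formula (14) on $[t,t+\delta]$ reads
$$\langle\nabla v(t,x),h\rangle=\mathbb E[(Y_{t+\delta}-Y_t)U^h_{t+\delta}]+\int_t^{t+\delta}\mathbb E[f(r,X_r)U_r^h]\,dr. \tag{18}$$
Replace $h$ by $\sigma h$, use (17), and take the supremum over $|h|\le1$ and $(t,x)$. For some $C_*\ge1$ this gives
$$N\le C_*\big(\varepsilon^{\gamma/2-1}+\varepsilon(1+N^2)\big).$$
If $N\ge1$, choose $\varepsilon=1/(4C_*N)$. Then $N\le2C_*(4C_*N)^{1-\gamma/2}$, so $N\le C$. Finally, (18) with $\varepsilon=\frac12$ and (11) give $|\nabla v|\le C\kappa^{-\nu}$. ∎

*Proof of Theorem 1.* Let $\pi_n$ be the radial projection onto the ball of radius $n$. Put $\psi_n(t,x,y,z)=\psi(t,x,\pi_ny,\pi_nz)$. This generator is bounded, Lipschitz in $(y,z)$, and satisfies (Q).

*The truncated equation.* Start from $f^0=0$. Define $v^k$ by (13) with data $(\phi,f^k)$ and $S=T$, and let $f^{k+1}=\psi_n(\cdot,\cdot,v^k,\sigma^*\nabla v^k)$. By Lemma 5, along $X$ these are the Picard iterates of a Lipschitz BSDE. Hence, for every $(t,x)$, the processes $f^k(r,X_r)$ converge in $L^2(dr\otimes d\mathbb P)$. They are also uniformly bounded.

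By (11), (13) and (14), $v^k$ and $\nabla v^k$ converge at every point, and therefore so does $f^k$. The limit is a mild solution $v_n$ for the generator $\psi_n$. Let $f_n$ be its source term and $(Y^n,Z^n)$ the associated processes. Linearization of the Lipschitz BSDE gives $|v_n|\le e^{KT}(\|\phi\|_\infty+KT)$. So Lemma 7 and Proposition 8 apply uniformly in $n$.

*Convergence of the BSDEs.* A BSDE with bounded terminal variable and a progressive generator satisfying (Q) has a solution with bounded $Y$ ([Ko]; see [BC] for cylindrical noise). Let $(Y,Z)$ be such a solution of (4). The difference of the generators can be written as
$$c^n(Y^n-Y)+\langle b^n,Z^n-Z\rangle+e^n,$$
where $|c^n|\le K$, $|b^n|\le K(1+|Z|+|Z^n|)$ and $e^n_r=(\psi_n-\psi)(r,X_r,Y_r,Z_r)$. By dominated convergence, $\int_t^T|e^n|\to0$ in every $L^q$.

The martingales $\int\langle b^n,dW\rangle$ are bounded in BMO. Their stochastic exponentials are therefore martingales and satisfy a uniform reverse Hölder inequality [Ka, Theorems 2.3 and 3.1]. Girsanov's theorem gives, for some $q<\infty$,
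$$|Y^n_s-Y_s|\le C\,\mathbb E\Big[\Big(\int_t^T|e^n_r|\,dr\Big)^q\Big|\mathcal F_s\Big]^{1/q}.$$
Thus $\sup_s|Y_s^n-Y_s|\to0$ in probability, boundedly. Itô's formula for $|Y^n-Y|^2$ and Lemma 7 then give $Z^n\to Z$ in $L^2(dr\otimes d\mathbb P)$. The same linearization proves uniqueness for (4) among solutions with bounded $Y$.

*Passage to the limit.* We have $v_n(t,x)\to v(t,x):=Y_t$. On $[t,S]$ with $S<T$, the processes $f_n(r,X_r)$ converge in measure. By Proposition 8 they are dominated by $C_S\langle X_r\rangle^2$. So (14), with $g=v_n(S)$, shows that $\nabla v_n(t,x)$ converges in $H$ for every $(t,x)$. Consequently $f_n$ converges pointwise.

We can now pass to the limit in (3) and (14). By Lemma 5, $\nabla v=\lim\nabla v_n$, and $v$ is a solution on $[0,T)$ satisfying (5). Also $Y_s=v(s,X_s)$ and $Z_s=\sigma^*\nabla v(s,X_s)$. Taking expectations in (4) shows that $v$ is a mild solution. Corollary 6 and Lemma 7 give (BE).

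Conversely, any mild solution satisfies
$$v(s,X_s)=\mathbb E\Big[\phi(X_T)+\int_s^Tf(r,X_r)dr\,\Big|\,\mathcal F_s\Big]\to\phi(X_T)\quad\text{in }L^1 .$$
By Lemmas 5 and 7 it yields a solution of (4) with bounded $Y$. This proves uniqueness. ∎

## 4. Proof of Theorem 2

Now $A=A^*$. By (F1) there is an orthonormal basis with $Ae_k=-\lambda_ke_k$, $0<\lambda_1\le\lambda_2\le\cdots$ and $\sum_k\lambda_k^{-2\nu}<\infty$. Let $\Pi_n$ be the projection onto $H_n=\operatorname{span}(e_1,\dots,e_n)$. The range of $\xi\mapsto I_T^{\sigma\xi}$ is $D((-A)^\nu)$, so by (8) this space embeds in $E$. In particular, $H_n\subset E$, and $e^{\tau A}:H\to E$ is bounded for $\tau>0$.

We will use the interpolation inequality
$$|\sigma^{-1}h|\le|h|^{1-2\alpha}|h|_V^{2\alpha}. \tag{19}$$
Together with the energy estimate $2\int_t^s|J_{t,r}h|_V^2dr\le|h|^2$, it gives $\|U_s^h\|_2\le(s-t)^{-\nu}|h|$. Thus, uniformly in $x$,
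$$|P_{s-t}g(x)|+|\nabla P_{s-t}g(x)|\le C(s-t)^{-\nu}\|g(X_s)\|_2. \tag{20}$$

### 4.1 A dimension-free estimate

**Lemma 9.** *Let $G:H_n\to H_n$ be Lipschitz and dissipative. Let $\mathcal H$ satisfy (H1) and (H2) on $H_n$ and be globally Lipschitz in $p$. Suppose that $v\in C^{1,2}([0,S]\times H_n)$, $|v|\le M$, and*
$$\partial_tv+\tfrac12\operatorname{tr}(\sigma^2D^2v)+\langle Ax+G(x),\nabla v\rangle+\mathcal H(t,x,v,\nabla v)=0. \tag{21}$$
*If $v(S)$ is $\tau^{-\nu}$-Lipschitz for some $0<\tau\le1$, then*
$$|\nabla v(t,x)|\le C(\alpha,K,M,T)\,(S-t+\tau)^{-\nu}.$$

*Proof.* Let $\beta=1-2\alpha$, and let $B>0$ be a constant fixed below. Define
$$\omega(\rho)=\int_0^\rho(\varepsilon+Bq^\beta)^{-1/\beta}dq,\qquad\rho_*=(2B)^{-1/\beta}.$$
Since $\int_0dq/q=\infty$, we can choose $0<\varepsilon\le\frac12$ with $\omega(\rho_*)\ge2M$. Then $\omega$ is increasing and concave, $\omega'\ge1$ on $[0,\rho_*]$, and $\omega(\rho)\ge\min(\rho,2M)$. Moreover,
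$$|\omega''|=B\rho^{-2\alpha}(\omega')^{2-2\alpha}. \tag{22}$$

Put $\vartheta=S-t+\tau$ and $\rho=|x-x'|/\vartheta^\nu$. It suffices to prove $v(t,x)-v(t,x')\le\omega(\rho)$, since this gives the lemma with $C=\omega'(0)$.

Suppose this fails, and let $\chi(x)=\log(1+|x|^2)$. For all small $\delta>0$, the function
$$v(t,x)-v(t,x')-\omega(\rho)-\delta\chi(x)-\delta\chi(x')$$
has a positive maximum. At the maximum point, $t<S$, $x\ne x'$ and $\omega(\rho)<2M$. Hence
$$\omega'\ge1,\qquad\rho\le\rho\omega'\le\omega\le2M. \tag{23}$$

Put $e=(x-x')/|x-x'|$, $\lambda=|e|_V^2$ and $p=\vartheta^{-\nu}\omega'e$. The gradients of $v$ at $x$ and $x'$ are $p+\delta\nabla\chi(x)$ and $p-\delta\nabla\chi(x')$. The functions $\nabla\chi$, $D^2\chi$ and $\langle Ax+G(x),\nabla\chi\rangle$ are bounded. So the terms $O(\delta)$ below are uniform in the maximum point. We bound the difference between the values at $x$ and $x'$ of each term in (21).

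* *Time derivative.* The difference is at most $\nu\rho\omega'/\vartheta$.
* *Drift.* By dissipativity of $G$, the difference is at most $-\lambda\rho\omega'+O(\delta)$.
* *Diffusion.* Choose an orthonormal basis $(g_i)$ of $H_n$ with $g_1=\sigma^{-1}e/|\sigma^{-1}e|$. Apply the second-derivative test in the directions $(\sigma g_1,-\sigma g_1)$ and $(\sigma g_i,\sigma g_i)$, $i\ge2$, and add. By (19), the difference is at most
$$2\vartheta^{-2\nu}\omega''/|\sigma^{-1}e|^2+O(\delta)\le-2\vartheta^{-2\nu}\lambda^{-2\alpha}|\omega''|+O(\delta).$$
* *Hamiltonian.* We have $|p|\,|x-x'|=\rho\omega'\le2M$. By (H1) and (H2), the difference is at most
$$2KM+K(1+2M)\big(1+\vartheta^{-1}(\omega')^{1/\nu}\big)+K\vartheta^\nu\rho\sqrt\lambda+O(\delta).$$

The four differences sum to zero. Multiply by $\vartheta\le T+1$, put $\Lambda=\vartheta\lambda$, and use
$$K\vartheta^{\nu+1/2}\rho\sqrt\Lambda\le\tfrac12\Lambda\rho\omega'+\tfrac12K^2\vartheta^{2\nu+1}\rho .$$
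Take $\delta$ so small that the total error is at most $1$. By (23),
$$\Lambda\rho\omega'+\Lambda^{-2\alpha}|\omega''|\le C_0(\omega')^{1/\nu},$$
where $C_0=C_0(K,M,T)$ does not depend on $B$ or $\varepsilon$. The first term gives $\Lambda\le C_0(\omega')^{1/\nu-1}/\rho$. The second then gives
$$|\omega''|\le C_0(\omega')^{1/\nu}\Lambda^{2\alpha}\le C_0^{2\nu}\rho^{-2\alpha}(\omega')^{2-2\alpha}.$$
For $B=2C_0^{2\nu}$ this contradicts (22). ∎

### 4.2 Passage to infinite dimensions

Let $\mu$ be the law of $w^0_T$. It is carried by $E$ and is a product Gaussian measure in the basis $(e_k)$. Call a progressive process $a$ a *bounded control* if $|a|$ and $\|I^a\|_{C([t,T];E)}$ are bounded by a deterministic constant.

**Lemma 10.** *For a bounded control $a$ and $s>t$, the law of $X_s^a$ is absolutely continuous with respect to $\mu$.*

*Proof.* Let $R_\tau$ be the transition semigroup for $F=0$. If $g$ is a $C_b^\infty$ function of finitely many eigencoordinates, Itô's formula gives
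$$\mathbb Eg(X_s^a)=R_{s-t}g(x)+\mathbb E\int_t^s\langle F(X_r^a)+a_r,\nabla R_{s-r}g(X_r^a)\rangle\,dr .$$
By (20) and the monotone class theorem, this holds for all bounded Borel $g$.

The transition laws of $R_\tau$ are equivalent to $\mu$ by the Feldman–Hájek theorem. Indeed, their means lie in $D((-A)^\nu)$, and the ratios of the coordinate variances are $(1-e^{-2\tau\lambda_k})/(1-e^{-2T\lambda_k})$. If $g$ is the indicator of a $\mu$-null set, then $R_\tau g\equiv0$ for all $\tau>0$. Hence $\mathbb Eg(X^a_s)=0$. ∎

**Proposition 11.** *Let $\mathcal H$ satisfy (H1) and (H2), and suppose that it is bounded and globally Lipschitz in $(y,p)$. Let $S\le T$, and let $g$ be bounded and Borel.*

(a) *There is a unique bounded Borel $f$ such that the function $v$ in (13) satisfies $f=\mathcal H(\cdot,\cdot,v,\nabla v)$. Write $v=\mathcal Sg$. If $g_k\to g$ boundedly and pointwise, then $\mathcal Sg_k\to\mathcal Sg$ pointwise.*

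(b) *$|v|\le M(K,T,\|g\|_\infty)$, and $\mathcal Sg-\mathcal Sg'\le e^{KT}\sup(g-g')^+$.*

(c) *$|\nabla v(t,x)|\le C(\alpha,K,T,\|g\|_\infty)(S-t+\tau)^{-\nu}$. Here $\tau=0$ is always allowed, and $\tau\in(0,1]$ is allowed if $g$ is $\tau^{-\nu}$-Lipschitz for the norm of $H$.*

(d) *For every bounded control $a$,*
$$\mathbb Eg(X_S^a)-v(t,x)=\mathbb E\int_t^S\big[\langle\nabla v(r,X^a_r),a_r\rangle-f(r,X_r^a)\big]dr .$$

*Proof.* By (20), the map $f\mapsto\mathcal H(\cdot,\cdot,v,\nabla v)$ is a contraction for the norm $\sup e^{-L(S-t)}|f(t,x)|$ when $L$ is large. The same norm shows that a bounded Borel function $\eta\ge0$ vanishes if
$$\eta(t,x)\le C\int_t^S(r-t)^{-\nu}\|\eta(r,X_r)\|_2\,dr\quad\text{for all }(t,x). \tag{24}$$
Let $f_k$ be the source terms for the data $g_k$. By (20) and Fatou's lemma, $\eta=\limsup_k|f_k-f|$ satisfies (24). This proves (a). For the other claims we approximate by finite-dimensional equations.

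*The data.* For $x\in H_n$, average $g(x+\xi-\Pi_n\xi)$ against $\mu(d\xi)$. Composed with $\Pi_n$, these averages converge to $g$ in $L^1(\mu)$ by martingale convergence. Mollify them on $H_n$ at sufficiently small scales. Along a subsequence, we get $g_n\in C_b^\infty(H_n)$ with $g_n\circ\Pi_n\to g$ $\mu$-a.e.

Average $\mathcal H$ in the same way and mollify it in $(t,x)$, after extending it constantly in time. Then restrict $p$ to $H_n$ and mollify in $(y,p)$, with uniform error at most $1/n$. This gives functions $\mathcal H_n\in C_b^\infty$. By a diagonal argument over a countable dense set of $(y,p)$ and the Lipschitz bound, we may assume that
$$\mathcal H_n(t,\Pi_nx,y,\Pi_np)\to\mathcal H(t,x,y,p)\quad\text{for all }(y,p),\text{ for }dt\otimes\mu\text{-a.e. }(t,x).$$
These operations preserve bounds and Lipschitz constants. They preserve order when the same scales are used for $g$ and $g'$. The functions $\mathcal H_n$ satisfy (H1) and (H2) with constant $K+2$.

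*The drift.* Extend $F$ to a maximal dissipative graph in $H$. If $\zeta$ is a value of this graph at $x\in E$, then $\langle F(x+\varepsilon h)-\zeta,h\rangle\le0$ for all $h\in E$ and $\varepsilon>0$. Hence $\zeta=F(x)$. The Yosida approximations $F_j$ are Lipschitz and dissipative on $H$, and it follows that $F_j\to F$ and $|F_j|\le|F|$ on $E$ [Br, Proposition 2.6].

Let $G_{j,n}$ be the mollification of $\Pi_nF_j|_{H_n}$ at scale $1/n$. It is dissipative. As $n\to\infty$, $G_{j,n}(\Pi_nx)\to F_j(x)$, with $|G_{j,n}(\Pi_nx)|\le C_j(1+|x|)$.

*The approximate solutions.* Consider (21) with coefficients $G_{j,n},\mathcal H_n$ and terminal datum $g_n$. All coefficients are smooth with bounded derivatives, and $g_n,\mathcal H_n$ are bounded. So there is a bounded $C^{1,2}$ solution [PP, Theorem 3.2]. Denote its composition with $\Pi_n$ by $u=u_{j,n}$. The maximum principle gives (b) for these solutions, and Lemma 9 gives (c), uniformly in $j,n$.

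Put $f_{j,n}=\mathcal H_n(\cdot,\Pi_n\cdot,u,\nabla u)$ and $\varepsilon_{j,n}=\langle G_{j,n}\circ\Pi_n-F,\nabla u\rangle$. Itô's formula for $\Pi_nX^a$ gives
$$\mathbb Eg_n(\Pi_nX_S^a)-u(t,x)=\mathbb E\int_t^S\big[\langle\nabla u,a_r\rangle-f_{j,n}-\varepsilon_{j,n}\big](r,X_r^a)\,dr. \tag{25}$$
For $a=0$, this says that $u$ has the form (13).

We take limits first in $n$ and then in $j$. We have $|\nabla u(r)|\le C(S-r)^{-\nu}$ with $\nu<1$, so dominated convergence gives
$$\int_t^S(r-t)^{-\nu}\|\varepsilon_{j,n}(r,X^a_r)\|_2\,dr\to0 .$$
Let
$$\eta=1\wedge\limsup_j\limsup_n\big(|u_{j,n}-v|+|\nabla u_{j,n}-\nabla v|\big).$$
Outside a $dt\otimes\mu$-null set, $\limsup_j\limsup_n|f_{j,n}-f|\le C\eta$. By (20), Lemma 10 and Fatou's lemma, $\eta$ satisfies (24). Thus $\eta=0$, and (b) and (c) pass to the limit. So does (25), by Lemma 10 and dominated convergence. This proves (d). ∎

### 4.3 Conclusion

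The truncation $\mathcal H^R=\mathcal H(t,x,\pi_Ry,\pi_Rp)$ satisfies the hypotheses of Proposition 11 with the same $K$. Denote its solution operator by $\mathcal S^R$. A regular solution $v$ equals $\mathcal S^Rv(S)$ on $[0,S)$ for large $R$. Proposition 11(c), followed by $S\to T$, proves part 1.

We obtain two further facts about regular solutions.

* *Comparison.* By Proposition 11(b), $v(t)-v'(t)\le e^{KT}\sup(v(S)-v'(S))^+$ for $t<S<T$.
* *Closure.* A pointwise limit $v$ of uniformly bounded regular solutions is a regular solution. Indeed, by (6), one value of $R$ works for the whole sequence on $[0,S]$. Then $v=\mathcal S^Rv(S)$ by Proposition 11(a). The bounds $|v|,|\nabla v|\le R$ persist in the limit, so the truncation is inactive.

Let $\phi$ first be bounded and Lipschitz for the norm of $H$. Proposition 11, with $S=T$ and $\tau>0$, bounds $\mathcal S^R\phi$ and its gradient independently of $R$. For large $R$ it is therefore a regular solution $v^\phi$ of the original equation, and
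$$\|v^\phi(t)-P_{T-t}\phi\|_\infty\le C_\phi(T-t). \tag{26}$$
The flow of (1) is contractive in $H$ and has $H$-continuous paths. So $v^\phi$ attains $\phi$ in the sense of part 2.

For $\phi$ as in part 2, let
$$\phi_k^-(x)=\inf_{x'\in E}\{\phi(x')+k|x-x'|\},\qquad\phi_k^+(x)=\sup_{x'\in E}\{\phi(x')-k|x-x'|\}.$$
These Lipschitz functions increase and decrease, respectively, to $\phi$. By Proposition 11(b) and closure, $v=\lim_kv^{\phi_k^-}$ is a regular solution, and $v^{\phi_k^-}\le v\le v^{\phi_k^+}$ for every $k$. This gives the terminal condition, and Corollary 6 gives (BE).

If $\phi$ is uniformly continuous, then $\phi_k^-\to\phi$ uniformly, and hence $v^{\phi_k^-}\to v$ uniformly. Now (26) gives the convergence in part 3, and comparison gives uniqueness. ∎

*Remark.* Suppose that $A=A^*$ and that the Hamiltonian in Theorem 1 satisfies (H2). Then the truncations $\psi_n(t,x,y,\sigma p)$ of §3 satisfy the hypotheses of Proposition 11 with a common $K$. The solution in Theorem 1 therefore satisfies the uniform bound (6), for every bounded Borel $\phi$.

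## 5. Proof of Theorem 3

By coercivity, the infimum defining $\mathcal H$ can be restricted to $|a|\le C(1+|p|)$. By continuity in $a$, it can also be restricted to a countable set. Hence $\mathcal H$ is Borel and satisfies (H1). Also $\mathcal H\le K$, and $\mathcal H$ is $K$-Lipschitz in $x$ for the norm of $E$.

Each truncation $\mathcal H^R$ is bounded, so it satisfies (H2) with some constant. Let $v$ be a regular solution, $a$ a bounded control, and $t<S<T$. Proposition 11(d) gives
$$\mathbb E\Big[\int_t^S\ell(r,X_r^a,a_r)dr+v(S,X_S^a)\Big]-v(t,x)=\mathbb E\int_t^S\Delta(r,X_r^a,a_r)\,dr, \tag{27}$$
where
$$\Delta(r,x,a)=\ell(r,x,a)+\langle\nabla v(r,x),a\rangle-\mathcal H(r,x,\nabla v(r,x))\ge0 .$$

### 5.1 The compact case

Assume that $V$ embeds compactly in $E$. Then (H2) holds. The spectral representation gives
$$|I_s^a|_V\le\|a\|_{L^2},\qquad|I_s^a-I_r^a|\le2|s-r|^{1/2}\|a\|_{L^2}. \tag{28}$$
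By compactness, $|h|_E\le\varepsilon|h|_V+C_\varepsilon|h|$ for every $\varepsilon>0$. Combining this with (28), the Arzelà–Ascoli theorem and (7), we get two facts for each $C_1<\infty$.

* **(T1)** For fixed $(t,x)$, the laws of $X^a$ with $\mathbb E\int_t^T|a|^2\le C_1$ are tight in $C([t,T];E)$.
* **(T2)** As $(t,x)\to(T,x_0)$, we have $X_T^a\to x_0$ in $E$ in probability, uniformly over these controls.

When the terminal cost is bounded, coercivity lets us restrict the infimum to such a class. The constant $C_1$ depends only on $K$, $T$ and the bound on that cost.

*Step 1: dynamic programming.* We claim that every regular solution satisfies
$$v(t,x)=\inf_a\mathbb E\Big[\int_t^S\ell(r,X_r^a,a_r)dr+v(S,X_S^a)\Big],\qquad t<S<T. \tag{29}$$
The inequality $\le$ follows from (27) for bounded controls. It extends to square-integrable controls by truncation, (28) and dominated convergence.

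For the converse, fix $0<\varepsilon\le1$ and a dense sequence in $H$. Let $\gamma(r,x)$ be its first element $a$ with $\Delta(r,x,a)\le\varepsilon$. This function is Borel, and it is bounded on $[0,S]\times E$. Given a partition $(r_i)$ of $[t,S]$, define successively
$$a_r=\gamma(r,X^a_{r_i}),\qquad r_i\le r<r_{i+1}.$$
Then
$$\Delta(r,X_r^a,a_r)\le\varepsilon+2K|X_r^a-X_{r_i}^a|_E+C|\nabla v(r,X_r^a)-\nabla v(r,X^a_{r_i})| .$$
As the mesh tends to zero, the last two terms tend to zero in probability, by (T1) and continuity of $\nabla v$. The left side is uniformly bounded. So the upper limit of the right side of (27) is at most $\varepsilon T$. This proves (29).

*Step 2: uniqueness.* Suppose that $v$ extends continuously with $v(T)=\phi$. Letting $S\to T$ for each fixed control gives $v\le v^*$.

For the reverse inequality, choose a $(T-S)$-optimal control $a$ in (29) and extend it by zero. Then
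$$v^*(t,x)\le v(t,x)+(1+K)(T-S)+\mathbb E|v(T,X_T^a)-v(S,X_S^a)| .$$
The last term tends to zero as $S\to T$, by (T1) and uniform continuity of $v$ on compact sets. Thus $v=v^*$.

*Step 3: existence.* The functions $\phi_k=P_{1/k}\phi$ are uniformly bounded, and by (20) each is Lipschitz for the norm of $H$. They converge to $\phi$ uniformly on compact subsets of $E$, because $P_\tau\phi(x)$ is continuous on $[0,T]\times E$.

By Theorem 2 and Step 2, their value functions $v_k^*$ are uniformly bounded regular solutions. By (T1), $v_k^*\to v^*$ pointwise. The closure property of §4.3 shows that $v^*$ is a regular solution. By (T2), the bound $\ell\ge-K$ and the choice $a=0$, we have $v^*(t,x)\to\phi(x_0)$ as $(t,x)\to(T,x_0)$.

*Step 4: the formulas up to $T$.* Since $f\le K$, equation (3) and monotone convergence give
$$\int_t^TP_{r-t}(K-f(r))(x)\,dr\le KT+2\|v^*\|_\infty .$$
Hence $\int_t^TP_{r-t}|f(r)|(x)\,dr\le C$ uniformly in $(t,x)$, and $v^*$ is a mild solution. The Markov property gives $\mathbb E(\int_t^T|f(r,X_r)|dr)^2\le2C^2$. Corollary 6 gives (BE), and Theorem 2 gives (6).

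### 5.2 The non-compact case

Let
$$c_N=\sup\{|h|_E:\ h\in\operatorname{span}(e_k:k>N),\ |h|_V\le1\}\in(0,\infty].$$
This sequence is nonincreasing. If $c_N\to0$, then $(\Pi_N)$ is Cauchy in $L(V,E)$, and $V$ embeds compactly in $E$. So in the present case there are $\eta>0$ and finite linear combinations $h_N$ of the $e_k$, $k>N$, such that
$$|h_N|_E=\eta,\qquad|h_N|_V\le1,\qquad|h_N|\le\lambda_{N+1}^{-1/2}\to0 .$$
Define
$$\phi(x)=-3K\min\{|x|_E/\eta,1\},$$
and suppose that a regular solution $v$ attains $\phi$ continuously.

Start from $x=0$ at time $t$, with the bounded deterministic control $a_r=-2Ae^{(T-r)A}h_N$. Direct computation gives
$$\int_t^T|a_r|^2dr\le2,\qquad I_s^a=\big(e^{(T-s)A}-e^{(T+s-2t)A}\big)h_N .$$
In particular, $|I_s^a|_E\le2\eta$. By (7) and its a priori bound,
$$\mathbb E|X_T^a-h_N|_E\le|e^{2(T-t)A}h_N|_E+\mathbb E|w_T^t|_E+C(T-t),$$
with $C$ independent of $N$ and $t$. For fixed $t$, the first term tends to zero as $N\to\infty$, because $e^{2(T-t)A}\in L(H,E)$.

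Letting $S\to T$ in (27), and using $\phi(h_N)=-3K$, we obtain
$$v(t,0)\le K(T-t)+2K-3K+\frac{3K}\eta\,\mathbb E|X_T^a-h_N|_E .$$
Let $N\to\infty$ and then $t\to T$. This gives $\limsup_{t\to T}v(t,0)\le-K<0=\phi(0)$, a contradiction. ∎
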